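\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\renewcommand{\mod}{\operatorname{mod}}
\newcommand{\proj}{\operatorname{proj}}
\newcommand{\inj}{\operatorname{inj}}
\newcommand{\add}{\operatorname{add}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\idim}{\operatorname{idim}}
\newcommand{\pdim}{\operatorname{pdim}}
\newcommand{\gldim}{\operatorname{gldim}}
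\newcommand{\domdim}{\operatorname{domdim}}
\newcommand{\CM}{\operatorname{CM}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\op}{\mathrm{op}}

\begin{document}

\title[The dominant Auslander-Solberg correspondence]{A short proof of the\\ dominant Auslander-Solberg correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chan, Iyama and Marczinzik proved that the dominant Auslander-Gorenstein algebras of dominant dimension at least two are the endomorphism algebras of mixed precluster tilting modules, and that finite global dimension corresponds to mixed cluster tilting. We give a short, self-contained proof of both results. For a generator-cogenerator $M$ over $B$, an exact complex of projective-injective $\End_B(M)$-modules lifts to an exact complex of projective $B$-modules. This gives both directions of the correspondence at once, without higher Auslander-Reiten theory or M\"uller's theorem on dominant dimension.
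\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Many classes of finite dimensional algebras are defined by the shape of the minimal injective coresolution of the regular module. A basic invariant of this kind is the \emph{dominant dimension} $\domdim U$ of a module $U$, the first degree in which its minimal injective coresolution has a non-projective term (or $\infty$ if there is none). By the Morita-Tachikawa correspondence \cite{A,T}, the algebras $A$ with $\domdim A\ge2$ are the algebras $\End_B(M)$ where $M$ is a \emph{generator-cogenerator} over an algebra $B$, that is, $\add M$ contains all projective and all injective $B$-modules. Every further condition on $A$ therefore has a counterpart for $M$.

The condition $\gldim A\le d+1\le\domdim A$ corresponds to $d$-cluster tilting. This is due to Auslander \cite{A} for $d=1$ and to Iyama \cite{I2} in general. The weaker condition $\idim A\le d+1\le\domdim A$ corresponds to $d$-precluster tilting, by Auslander and Solberg \cite{AS} for $d=1$ and by Iyama and Solberg \cite{IS} in general; see also \cite{K,CK}.

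Chan, Iyama and Marczinzik \cite{CIM} let $d$ vary with the indecomposable summand. They call $A$ \emph{dominant Auslander-Gorenstein} if $\idim A$ and $\pdim DA$ are finite and each indecomposable projective $A$-module $P$ satisfies $\idim P\le\domdim P$. Such an algebra is \emph{dominant Auslander-regular} if its global dimension is finite. On the other side, put $\tau_\ell:=\tau\Omega^{\ell-1}$. They call a generator-cogenerator $M$ \emph{mixed precluster tilting} if every indecomposable non-projective $X\in\add M$ admits an integer $\ell=\ell_X\ge1$ with
\begin{equation}\label{eq:mixed}
\Ext^i_B(X,M)=0\ \text{ for }1\le i<\ell\qquad\text{and}\qquad\tau_\ell X\in\add M.
\end{equation}
The integer $\ell_X$ is unique, and the definition is equivalent to its dual (Corollary \ref{cor:dual}). They call $M$ \emph{mixed cluster tilting} if, in addition, $\add M$ equals
\[
\ZZ(M):=\{Z\in\mod B\mid\Ext^i_B(X,Z)=0\text{ for all such $X$ and }1\le i<\ell_X\}.
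\]
The purpose of this paper is to give a simpler proof of their two correspondences.

\begin{theorem}[{\cite[Theorem 3.2]{CIM}}; see Theorem \ref{thm:pre}]\label{thm:A}
The assignment $(B,M)\mapsto\End_B(M)$ induces a bijection from the first of the following sets to the second.
\begin{enumerate}[\rm(1)]
\item Pairs $(B,M)$ consisting of a finite dimensional algebra $B$ and a mixed precluster tilting $B$-module $M$, up to Morita equivalence.
\item Dominant Auslander-Gorenstein algebras of dominant dimension at least two, up to Morita equivalence.
\end{enumerate}
\end{theorem}

\begin{theorem}[{\cite[Theorem 3.9]{CIM}}; see Theorem \ref{thm:ct}]\label{thm:B}
Under this bijection, the mixed cluster tilting modules correspond exactly to the dominant Auslander-regular algebras of dominant dimension at least two.
\end{theorem}

Our proof of Theorem \ref{thm:A} has two steps. Call an exact sequence
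\[
0\to Q\to T_\ell\to\cdots\to T_0\to I\to0
\]
a \emph{bridge} if $Q$ is projective, $I$ is injective and the $T_i$ are both. First, a count shows that an algebra is dominant Auslander-Gorenstein if and only if each indecomposable non-projective injective module is the end of a bridge. Second, the functor $G=D\Hom_B(-,M)$ lifts any bridge ending in $GX$ to the beginning of a projective resolution of $X$. Exactness of the bridge is then the first half of \eqref{eq:mixed}, and projectivity of $Q$ is the second half.

In \cite{CIM}, the two directions of Theorem \ref{thm:A} are proved separately, and the following ingredients are used.
\begin{enumerate}[\rm(a)]
\item Iyama's stable equivalences $\tau_\ell$ and higher Auslander-Reiten duality \cite{I1}, to pass between \eqref{eq:mixed} and its dual.
\item The form of M\"uller's theorem \cite{Mu} given by Auslander, Platzeck and Todorov \cite{APT}, followed by a comparison of two minimal coresolutions, to pass from $A$ to $B$.
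\item For Theorem \ref{thm:B}, the comparison of extension groups in \cite{APT}, a theorem of Mart\'inez-Villa \cite{MV}, and the description of maximal Cohen-Macaulay modules as syzygies.
\end{enumerate}
None of these enters our proofs of the two theorems. The count over $A$ replaces (a), the lifting replaces (b), and computing $\Ext_A$ from a bridge replaces (c). We assume only textbook facts on resolutions and the Nakayama functor, and we include a proof of the Morita-Tachikawa correspondence.

We know of no other proof in the mixed case. For constant $\ell_X$, the proof in \cite{IS} is based on relative homological algebra, and the one in \cite{CK} on $(\add M)$-split sequences. The short proofs of Iyama's correspondence by Marczinzik \cite{Mar} and McMahon \cite{Mc} both go through the results of \cite{APT}.

The individual calculations below have precedents. The count is a version of \cite[Proposition 2.2]{CIM}, and related arguments appear in \cite{AR} and \cite[Section 4]{IS}. The kernel \eqref{eq:Q} is computed in dual form in \cite[Lemma 3.3]{CIM}, and is classical for $\ell=1$. The isomorphism \eqref{eq:ext} comes from the calculation underlying higher Auslander-Reiten duality \cite{I1}, and the idea of detecting finite global dimension by maximal Cohen-Macaulay modules is taken from \cite{IS,CIM}. Our contribution is the observation that, once complexes are lifted along $G$, these calculations are the whole proof.

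\section{Preliminaries}

Algebras are finite dimensional over a field $K$, modules are finitely generated right modules, and $D=\Hom_K(-,K)$. We write $\proj B$ and $\inj B$ for the projective and the injective modules in $\mod B$, and $\nu=-\otimes_BDB\colon\proj B\simeq\inj B$ for the Nakayama functor. Pairs $(B,M)$ and $(B',M')$ are \emph{Morita equivalent} if some equivalence $\mod B\simeq\mod B'$ carries $\add M$ onto $\add M'$. A finite complex is called exact if it is exact at all terms other than its two ends. Everything in this section is classical; see \cite{A,ARS,T}.

A projective resolution is the direct sum of the minimal one and a split exact complex, and likewise for injective coresolutions. So if $\ell\ge1$ and $P_\ell\to\cdots\to P_0\to X\to0$ is exact with $P_i\in\proj B$, the definition of $\tau$ gives
\begin{equation}\label{eq:tau}
\Ker(\nu P_\ell\to\nu P_{\ell-1})\simeq\tau_\ell X\oplus J\quad\text{for some }J\in\inj B.
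\end{equation}

For a generator-cogenerator $M$ over $B$ and $A:=\End_B(M)$, we consider the covariant functors
\[
F:=\Hom_B(M,-)\quad\text{and}\quad G:=D\Hom_B(-,M)
\]
from $\mod B$ to $\mod A$. The first is left exact and the second is right exact.

\begin{lemma}\label{lem:FG}
The following hold.
\begin{enumerate}[\rm(1)]
\item $F$ and $G$ are fully faithful and reflect exactness. They restrict to equivalences $F\colon\add M\simeq\proj A$ and $G\colon\add M\simeq\inj A$.
\item On $\proj B$ we have $G\simeq F\nu$, and this functor is an equivalence $\proj B\simeq\proj A\cap\inj A$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Since $G\simeq D\Hom_{B^\op}(DM,D-)$, it suffices to treat $F$. As $FM=A$, the map $\Hom_B(X,Y)\to\Hom_A(FX,FY)$ is bijective for $X=M$. Any $X$ has a presentation $M^b\to M^a\to X\to0$ which stays exact under $F$: define $M^a\to X$ by a basis of $\Hom_B(M,X)$, and repeat with the kernel. Hence the map is bijective for all $X$, and $\add M\simeq\add FM=\proj A$. Since $B\in\add M$, a complex $C=\Hom_B(B,C)$ is, over $K$, a direct summand of a sum of copies of $FC$. So $C$ is exact if $FC$ is.

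(2) For $P\in\proj B$ we have the usual natural isomorphism $D\Hom_B(P,M)\simeq\Hom_B(M,\nu P)$. As $P$ and $\nu P$ lie in $\add M$, this module is projective-injective by (1). Conversely, a projective-injective $A$-module has the form $GX$. Take a surjection $P\to X$ with $P$ projective. Then $GP\to GX$ splits, so $P\to X$ splits by (1).
\end{proof}

\begin{proposition}[Morita-Tachikawa]\label{prop:MT}
The assignment $(B,M)\mapsto\End_B(M)$ induces a bijection from the Morita equivalence classes of pairs with $M$ a generator-cogenerator to those of algebras of dominant dimension at least two.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:FG}, $F$ identifies $\add M$ with $\proj A$ and $\inj B$ with $\proj A\cap\inj A$. Being left exact, it identifies $\mod B$ with the category of kernels of maps in $\proj A\cap\inj A$. Thus $\domdim A\ge2$, and the classes of $A$ and $(B,M)$ determine each other.

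Now let $A$ be any algebra with $\domdim A\ge2$. Choose an idempotent $f$ with $\add D(Af)=\proj A\cap\inj A$, and put $B=fAf$ and $M=Af$. As $fA$ and $D(Af)$ are projective, $B=(fA)f$ and $DB=D(Af)f$ lie in $\add M$. The natural map $U\to\Hom_B(M,Uf)$ is bijective for $U=D(Af)$, where it is the adjunction $DM\simeq\Hom_B(M,DB)$. Both sides are left exact in $U$, so it is bijective for $U=A$. Hence $A\simeq\End_B(M)$.
\end{proof}

\section{Dominant Auslander-Gorenstein algebras and bridges}

In this section $A$ is an arbitrary algebra.

\begin{definition}
For $\ell\ge0$, an \emph{$\ell$-bridge} from $Q$ to $I$ is an exact sequence
\[
0\to Q\to T_\ell\to\cdots\to T_0\to I\to0
\]
with $Q\in\proj A$, $I\in\inj A$ and all $T_i\in\proj A\cap\inj A$. We call $Q$ its \emph{start} and $I$ its \emph{end}. No minimality is required.
\end{definition}

Let $\mathcal P$ and $\mathcal I$ be the sets of isomorphism classes of indecomposable non-injective projective and of indecomposable non-projective injective $A$-modules, respectively. They have the same finite cardinality, since there are as many indecomposable projectives as indecomposable injectives.

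\begin{lemma}\label{lem:summand}
Given an $\ell$-bridge from $Q$ to $I\in\mathcal I$, there is a direct summand $P\in\mathcal P$ of $Q$ whose minimal injective coresolution is an $\ell$-bridge from $P$ to $I$. In particular, $\ell+1=\domdim P\ge\domdim A$.
\end{lemma}

\begin{proof}
If $Q$ were injective, the bridge would split and $I$ would be projective. So $Q$ has a direct summand $P\in\mathcal P$. The bridge is an injective coresolution of $Q$, so it contains the minimal injective coresolution of $P$ as a direct summand. The last non-zero term of the latter is not projective, because the surjection onto it cannot split. This term is therefore not a summand of any $T_i$, and must be $I$.
\end{proof}

\begin{proposition}\label{prop:sym}
The following conditions are equivalent.
\begin{enumerate}[\rm(1)]
\item $A$ is dominant Auslander-Gorenstein.
\item Every $P\in\mathcal P$ is the start of a bridge.
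\item Every $I\in\mathcal I$ is the end of a bridge.
\end{enumerate}
Moreover, for any choice of bridges in {\rm(3)}, every $P\in\mathcal P$ is a direct summand of one of their starts.
\end{proposition}

\begin{proof}
Assume (3), and choose a bridge ending in each $I\in\mathcal I$. Lemma \ref{lem:summand} gives a map $\mathcal I\to\mathcal P$, $I\mapsto P$. It is injective, since the minimal injective coresolution of $P$ ends in $I$. Hence it is bijective, which proves (2) and the last assertion. Dually, (2) implies (3).

Under (1), the minimal injective coresolution of each $P\in\mathcal P$ is a bridge, so (2) holds. Conversely, an $\ell$-bridge starting in $P$ shows that $\idim P\le\ell+1\le\domdim P$, and one ending in $I$ shows that $\pdim I<\infty$. So (2) and (3) together imply (1).
\end{proof}

\section{Mixed precluster tilting modules and their endomorphism algebras}

From now on, $M$ is a generator-cogenerator over $B$, and $A=\End_B(M)$.

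\subsection{The correspondence for mixed precluster tilting modules}

By Proposition \ref{prop:MT}, Theorem \ref{thm:A} amounts to the following statement.

\begin{theorem}\label{thm:pre}
$M$ is mixed precluster tilting if and only if $A$ is dominant Auslander-Gorenstein.
\end{theorem}

We prove it one summand at a time.

\begin{proposition}\label{prop:key}
Let $X\in\add M$ and $\ell\ge1$. Then \eqref{eq:mixed} holds if and only if $GX$ is the end of an $\ell$-bridge. In this case, every projective resolution $P_\bullet$ of $X$ gives an $\ell$-bridge
\begin{equation}\label{eq:bridge}
0\to Q\to GP_\ell\to\cdots\to GP_0\to GX\to0.
\end{equation}
\end{proposition}

\begin{proof}
By Lemma \ref{lem:FG}, the complexes $T_\ell\to\cdots\to T_0\to GX\to0$ with all $T_i$ projective-injective are, up to isomorphism, the images under $G$ of the complexes
\[
C\colon\quad P_\ell\to\cdots\to P_0\to X\to0\qquad(P_i\in\proj B).
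\]
So $GX$ is the end of an $\ell$-bridge if and only if, for some $C$, the complex $GC$ is exact and $Q:=\Ker(GP_\ell\to GP_{\ell-1})$ is projective. As $G$ reflects exactness, we need only consider exact $C$.

For any exact $C$, the complex $GC$ is exact at $GX$ and $GP_0$, and its homology at $GP_i$ is $D\Ext^i_B(X,M)$ for $1\le i<\ell$. Moreover, Lemma \ref{lem:FG}(2), left exactness of $F$ and \eqref{eq:tau} give
\begin{equation}\label{eq:Q}
Q\simeq F\Ker(\nu P_\ell\to\nu P_{\ell-1})\simeq F(\tau_\ell X\oplus J)
\end{equation}
with $J\in\inj B\subset\add M$. Thus $Q$ is projective if and only if $\tau_\ell X\in\add M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pre}]
By Lemma \ref{lem:FG}, the set $\mathcal I$ consists of the modules $GX$ with $X\in\add M$ indecomposable and non-projective. Since $\domdim A\ge2$, an $\ell$-bridge ending in one of them has $\ell\ge1$ by Lemma \ref{lem:summand}. So Proposition \ref{prop:key} says that $M$ is mixed precluster tilting if and only if $A$ satisfies condition (3) of Proposition \ref{prop:sym}.
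\end{proof}

\subsection{The correspondence for mixed cluster tilting modules}

Let $M$ be mixed precluster tilting, and fix integers $\ell_X$ as in \eqref{eq:mixed}. Theorem \ref{thm:B} is the following statement.

\begin{theorem}\label{thm:ct}
$\ZZ(M)=\add M$ if and only if $\gldim A<\infty$.
\end{theorem}

To prove it, we read \eqref{eq:bridge} as an injective coresolution of $Q$. Write $\CM A$ for the category of $A$-modules $U$ with $\Ext^i_A(U,A)=0$ for all $i\ge1$.

\begin{lemma}\label{lem:CM}
A $B$-module $Z$ lies in $\ZZ(M)$ if and only if $FZ\in\CM A$.
\end{lemma}

\begin{proof}
Let $X\in\add M$ be indecomposable and non-projective, and take a bridge \eqref{eq:bridge} with $\ell=\ell_X$. By Lemma \ref{lem:FG} we have isomorphisms of complexes
\[
\Hom_A(FZ,GP_\bullet)\simeq\Hom_B(Z,\nu P_\bullet)\simeq D\Hom_B(P_\bullet,Z).
\]
Taking homology gives
\begin{equation}\label{eq:ext}
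\Ext^i_A(FZ,Q)\simeq D\Ext^{\ell-i}_B(X,Z)\quad\text{for }1\le i<\ell.
\end{equation}
Applying $F$ to an injective copresentation of $Z$ shows that $FZ$ is a second syzygy. Since $\idim Q\le\ell+1$, it follows that $\Ext^i_A(FZ,Q)=0$ for $i\ge\ell$. As $X$ varies, every $P\in\mathcal P$ occurs as a summand of some $Q$ by Proposition \ref{prop:sym}, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ct}]
We have $\add M\subset\ZZ(M)$ by \eqref{eq:mixed}. Suppose that $\gldim A<\infty$, and let $0\ne Z\in\ZZ(M)$. For $p=\pdim FZ$ we have $\Ext^p_A(FZ,A)\ne0$. Lemma \ref{lem:CM} forces $p=0$, that is, $Z\in\add M$.

Conversely, suppose that $\ZZ(M)=\add M$. The number $n=\max\{2,\idim A\}$ is finite by Theorem \ref{thm:pre}. For any $A$-module $U$, the syzygy $\Omega^nU$ lies in $\CM A$. It is also the kernel of a map between projective modules, so it has the form $FZ$. By Lemma \ref{lem:CM} we have $Z\in\ZZ(M)=\add M$. Hence $\Omega^nU$ is projective, and $\gldim A\le n$.
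\end{proof}

\subsection{The dual conditions}

Theorems \ref{thm:A} and \ref{thm:B} are now proved. In \cite[3.1 and 3.6]{CIM}, the definitions are also stated in a dual form, using $\tau_r^-:=\tau^-\Omega^{-(r-1)}$. The agreement of the two forms follows from the results above.

\begin{corollary}\label{cor:dual}
A generator-cogenerator $M$ is mixed precluster tilting if and only if every indecomposable non-injective $Y\in\add M$ admits an integer $r_Y\ge1$ with $\Ext^i_B(M,Y)=0$ for $1\le i<r_Y$ and $\tau^-_{r_Y}Y\in\add M$. In this case $\ell_X+1=\pdim GX$, $r_Y+1=\idim FY$, and
\[
\ZZ(M)=\{Z\in\mod B\mid\Ext^i_B(Z,Y)=0\text{ for all such $Y$ and }1\le i<r_Y\}.
\]
\end{corollary}

\begin{proof}
The stated condition says that the $B^\op$-module $DM$, whose endomorphism algebra is $A^\op$, is mixed precluster tilting. By Proposition \ref{prop:sym}, $A$ is dominant Auslander-Gorenstein if and only if $A^\op$ is. So the first claim follows from Theorem \ref{thm:pre}.

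By Proposition \ref{prop:key} and Lemma \ref{lem:summand}, there is an $\ell_X$-bridge from some $P\in\mathcal P$ to $GX$. The dual of Lemma \ref{lem:summand} then gives $\pdim GX=\ell_X+1$. The formula for $r_Y$ is dual.

Finally, let $I^\bullet$ be an injective coresolution of $Y$. By the dual of Proposition \ref{prop:key}, $FY$ has an injective coresolution beginning with $FI^0\to\cdots\to FI^{r_Y}$. Hence $\Ext^i_A(FZ,FY)\simeq\Ext^i_B(Z,Y)$ for $i<r_Y$. The left-hand side vanishes for $i\ge r_Y$, since $FZ$ is a second syzygy. Now apply Lemma \ref{lem:CM}.
\end{proof}

\begin{remark}
When $\idim A$ and $\pdim DA$ are finite, every module in $\CM A$ is the kernel of a map between projective modules \cite[Section 4.2]{Bu}. So for $M$ mixed precluster tilting, $\CM A$ lies in the image of $F$, and Lemma \ref{lem:CM} also recovers the equivalence $F\colon\ZZ(M)\simeq\CM A$ of \cite[Theorem 3.7]{CIM}.
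\end{remark}

We close with an example in which bridges of different lengths occur.

\begin{example}
Let $B$ be the path algebra of the cycle $1\to2\to3\to1$ modulo all paths of length two. Its indecomposable modules are the simples $S_i$ and their projective covers $P_i$, and $\Omega S_i=\tau S_i=S_{i+1}$ with indices modulo $3$. Thus $M=B\oplus S_1\oplus S_2$ is mixed precluster tilting with $\ell_{S_1}=1$ and $\ell_{S_2}=2$. The bridges \eqref{eq:bridge} given by the minimal resolutions are
\begin{gather*}
0\to FS_2\to GP_2\to GP_1\to GS_1\to0,\\
0\to FS_1\to GP_1\to GP_3\to GP_2\to GS_2\to0.
\end{gather*}
Since $\Ext^1_B(S_2,S_3)\ne0$, we have $\ZZ(M)=\add M$. Hence $A$ is dominant Auslander-regular, with dominant dimension $2$ and global dimension $3$.
\end{example}

\begin{thebibliography}{CIM}

\bibitem[A]{A} M. Auslander, \emph{Representation dimension of Artin algebras}, Queen Mary College Mathematics Notes, London, 1971.

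\bibitem[APT]{APT} M. Auslander, M. I. Platzeck, G. Todorov, \emph{Homological theory of idempotent ideals}, Trans. Amer. Math. Soc. 332 (1992), 667--692.

\bibitem[AR]{AR} M. Auslander, I. Reiten, \emph{$k$-Gorenstein algebras and syzygy modules}, J. Pure Appl. Algebra 92 (1994), 1--27.

\bibitem[ARS]{ARS} M. Auslander, I. Reiten, S. O. Smal{\o}, \emph{Representation theory of Artin algebras}, Cambridge Studies in Advanced Mathematics 36, Cambridge University Press, 1995.

\bibitem[AS]{AS} M. Auslander, {\O}. Solberg, \emph{Gorenstein algebras and algebras with dominant dimension at least 2}, Comm. Algebra 21 (1993), 3897--3934.

\bibitem[Bu]{Bu} R.-O. Buchweitz, \emph{Maximal Cohen-Macaulay modules and Tate cohomology}, Mathematical Surveys and Monographs 262, American Mathematical Society, 2021.

\bibitem[CIM]{CIM} A. Chan, O. Iyama, R. Marczinzik, \emph{Dominant Auslander-Gorenstein algebras and mixed cluster tilting}, arXiv:2210.06180.

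\bibitem[CK]{CK} H. Chen, S. Koenig, \emph{Ortho-symmetric modules, Gorenstein algebras and derived equivalences}, arXiv:1506.03337.

\bibitem[I1]{I1} O. Iyama, \emph{Higher-dimensional Auslander-Reiten theory on maximal orthogonal subcategories}, Adv. Math. 210 (2007), 22--50.

\bibitem[I2]{I2} O. Iyama, \emph{Auslander correspondence}, Adv. Math. 210 (2007), 51--82.

\bibitem[IS]{IS} O. Iyama, {\O}. Solberg, \emph{Auslander-Gorenstein algebras and precluster tilting}, Adv. Math. 326 (2018), 200--240.

\bibitem[K]{K} F. Kong, \emph{Generalization of the correspondence about DTr-selfinjective algebras}, arXiv:1204.0967.

\bibitem[Mar]{Mar} R. Marczinzik, \emph{Finitistic Auslander algebras}, arXiv:1701.00972.

\bibitem[MV]{MV} R. Mart\'inez-Villa, \emph{Modules of dominant and codominant dimension}, Comm. Algebra 20 (1992), 3515--3540.

\bibitem[Mc]{Mc} J. McMahon, \emph{Iyama's higher Auslander correspondence via the homological theory of idempotent ideals}, arXiv:2012.07459.

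\bibitem[Mu]{Mu} B. J. M\"uller, \emph{The classification of algebras by dominant dimension}, Canad. J. Math. 20 (1968), 398--409.

\bibitem[T]{T} H. Tachikawa, \emph{Quasi-Frobenius rings and generalizations}, Lecture Notes in Mathematics 351, Springer, 1973.

\end{thebibliography}

\end{document}
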